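\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\tU}{\widetilde U}
\newcommand{\tE}{\widetilde E}
\newcommand{\fin}{\ensuremath{\scriptstyle\blacksquare}}

\begin{document}

\title[A stable version of Nash's rationality conjecture]{A stable version of Nash's rationality conjecture\\ for surfaces and three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
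A real algebraic variety is rational if it is birational over $\R$ to a projective space, and stably rational if its product with some projective space is rational. Nash conjectured that every compact connected smooth manifold $M$ is diffeomorphic to the real locus of a smooth projective rational variety. This is false for the orientable surfaces of genus at least two and for the hyperbolic three-manifolds.

We prove that, in dimension at most three, the conjecture becomes true after multiplication by spheres. For every such $M$, some product $M\times\sph^k$ is the real locus of a smooth projective stably rational variety, and some product $M\times\sph^k\times\sph^l$ is the real locus of a smooth projective rational variety. In particular, the fundamental group of every compact orientable surface or three-manifold is that of an orientable real locus of a smooth projective rational variety.

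The proof rests on a result valid in every dimension: at the cost of a sphere factor, a blowing down which is algebraic only near its exceptional set can be performed among smooth projective varieties, without changing the stable birational class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
How far does the birational type of a real algebraic variety restrict the topology of its real points? The first case to examine is that of rational varieties, and it has been studied for more than a century.

In this article, manifolds are smooth, non-empty and without boundary. A \emph{real variety} is a reduced separated scheme $X$ of finite type over $\R$, and its real locus $X(\R)$ carries the Euclidean topology. Two irreducible varieties $X$ and $X'$ over a field are \emph{stably birational} if $X\times\A^p$ and $X'\times\A^q$ are birational over that field for some $p$ and $q$. A variety is \emph{stably rational} if it is stably birational to a point. Rationality of a real variety always means rationality over $\R$.

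In 1952, Nash \cite{Na} realized every compact connected manifold $M$ as a component of a real algebraic set. He conjectured much more, namely that $M$ is diffeomorphic to $X(\R)$ for a real variety $X$ that is smooth, projective and rational (we follow the formulation in \cite[Conj.~1.1]{Ko02}). In 1973, Tognoli \cite{To} obtained the first two properties. The three properties together are impossible in general. Already in 1914, Comessatti \cite{Co} had shown that no orientable surface of genus at least two occurs. In 1998, Koll\'ar \cite{Ko98} found severe restrictions in dimension three. A theorem of Viterbo and Eliashberg, presented in \cite{Kh}, excludes the hyperbolic manifolds of dimension at least three, even if $X$ is only required to be uniruled.

Since then, positive results for arbitrary $M$ have been obtained by asking less of $X$. Akbulut and King \cite{AK} and Benedetti and Marin \cite{BM} proved that every compact connected three-manifold is related to $\PP^3(\R)$ by differentiable blowing ups and downs, and Mikhalkin \cite{Mi} extended this to all dimensions. In dimension three, Benedetti and Marin also produced projective rational models with singularities. Later, Koll\'ar \cite{Ko02} produced smooth rational models which are algebraic spaces, in general not projective. We refer to \cite{Ma} for a survey.

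There is another way to weaken the conjecture: one can keep all three requirements on $X$ and stabilize the manifold instead. We call the resulting question the \emph{stable Nash problem}:
\begin{quote}
\emph{Given a compact connected manifold $M$, is there a product of spheres $N$ such that $M\times N$ is diffeomorphic to the real locus of a smooth projective rational variety?}
\end{quote}
The question tests whether the restrictions found by Comessatti and Koll\'ar come from the fundamental group, in which case they would persist in high dimension. Taking products of varieties does not help, because a factor of a rational variety is unirational. As far as we know, the problem was open even for the orientable surface of genus two.

Our purpose is to solve the stable Nash problem affirmatively for all manifolds of dimension at most three.

\subsection{Main results}
Denote by $\sph^k$ the unit sphere of $\R^{k+1}$.

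\begin{thm}\label{thm:main}
Let $M$ be a compact connected manifold of dimension at most three. For every sufficiently large power of two $k$, the following hold.
\begin{itemize}
\item[(i)] $M\times\sph^k$ is diffeomorphic to the real locus of a smooth projective stably rational real variety.
\item[(ii)] For every sufficiently large $l$, depending on $k$, the manifold $M\times\sph^k\times\sph^l$ is diffeomorphic to the real locus of a smooth projective rational real variety.
\end{itemize}
\end{thm}

\begin{remarks}
(i) A stably rational variety is uniruled, and a stably rational surface is rational over $\C$. By the theorems recalled above, the factor $\sph^k$ cannot be omitted from Theorem~\ref{thm:main}(i) when $M$ is an orientable surface of genus at least two or a hyperbolic three-manifold.

(ii) By taking products of varieties, one solves the stable Nash problem for every finite product of manifolds of dimension at most three.

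(iii) We do not solve the problem for arbitrary manifolds of dimension at least four, and we give no estimate for $k$ or $l$. \fin
\end{remarks}

Orientable manifolds of dimension at most three are stably parallelizable. Thus Theorem~\ref{thm:main} has the following consequence.

\begin{cor}
Let $G$ be the fundamental group of a compact connected orientable surface or three-manifold. Then there is a smooth projective rational real variety $X$ such that $X(\R)$ is stably parallelizable, hence orientable, and $\pi_1(X(\R))\cong G$.
\end{cor}

Our second result holds in all dimensions. It says that the lack of projectivity of an algebraic space can be exchanged for a sphere factor.

\begin{thm}\label{thm:spaces}
Let $Y$ be a smooth proper irreducible algebraic space over $\R$, and let $V\to Y$ be a birational morphism from a smooth projective real variety with $V(\R)$ non-empty and connected. Let $Z_Y\subset Y$ be the reduced closed subspace over which this morphism is not an isomorphism. Suppose that $Z_Y(\R)$ is contained in an affine open subspace of $Z_Y$. This is automatic if $\dim Y\le3$.

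Then, for every sufficiently large power of two $k$, there is a smooth projective real variety $X$, stably birational to $V$, such that $X(\R)$ is diffeomorphic to $Y(\R)\times\sph^k$.
\end{thm}

Both theorems will be deduced from a statement about blowing downs, which we now prepare.

\begin{defn}\label{def:bd}
Let $V$ be a smooth projective irreducible real variety of dimension $n$, and let $E\subsetneq V$ be a reduced closed subscheme. A \emph{local blowing down} of $(V,E)$ consists of a smooth affine real variety $U$ of pure dimension $n$, a nowhere dense closed subset $Z\subset U$, and morphisms of real varieties
\[
U\xleftarrow{\ \pi\ }\tU\xrightarrow{\ \varphi\ }V
\]
with the following properties, where $\tE:=\pi^{-1}(Z)$ has its reduced structure.
\begin{itemize}
\item[(a)] $\varphi$ is \'etale and maps $\tE$ isomorphically onto an open subscheme of $E$ containing $E(\R)$.
\item[(b)] $\pi$ maps $\tU\setminus\tE$ isomorphically onto an open subscheme of $U\setminus Z$.
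\item[(c)] The map $\tU(\R)\to U(\R)$ is proper and surjective. \fin
\end{itemize}
\end{defn}

Such data determine a manifold. The sets $\tE(\R)$ and $Z(\R)$ are compact. By (a), $\varphi$ restricts to an open embedding of some neighborhood $T$ of $\tE(\R)$ in $\tU(\R)$ into $V(\R)$. By (c), there is an open neighborhood $U_0$ of $Z(\R)$ in $U(\R)$ whose inverse image $\tU_0$ in $\tU(\R)$ lies in $T$. Glue $U_0$ to $V(\R)\setminus E(\R)$ along $U_0\setminus Z(\R)$ by means of $\varphi\circ\pi^{-1}$. The result is a compact manifold
\[
M=\big(V(\R)\setminus E(\R)\big)\sqcup Z(\R),
\]
which is a quotient of $V(\R)$. We call $M$ the \emph{blown down manifold}. It need not be the real locus of any smooth proper algebraic space birational to $V$.

\begin{thm}\label{thm:bd}
Let $M$ be the blown down manifold of a local blowing down of $(V,E)$, and suppose that $V(\R)$ is non-empty and connected. Then, for every sufficiently large power of two $k$, there is a smooth projective real variety $X$, stably birational to $V$, such that $X(\R)$ is diffeomorphic to $M\times\sph^k$.
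\end{thm}

\subsection{Strategy of the proofs and structure of the article}
The variety $X$ of Theorem~\ref{thm:bd} is a smooth projective model of a hypersurface
\[
x_1^2+\dots+x_k^2=f.
\]
Here $f$ is a function on a smooth variety $S$ birational to $V\times\A^1$, and the region $\{f\ge0\}$ of $S(\R)$ is a collar $M\times[-1,1]$. This gives $X(\R)$ the right topology. To control the birational type of $X$, we use three tools.
\begin{itemize}
\item[(I)] \emph{A criterion for stable rationality.} If $p_1$ and $p_2$ are monic polynomials over a real field, each with a single real root, then $x_1^2+\dots+x_k^2=p_1p_2$ is stably rational when $k$ is a large power of two.
\item[(II)] \emph{A vertical collar.} We construct $S$ so that the general segment of the collar lies on a line $\{v\}\times\A^1$. Each face of the collar then meets a general real line exactly once.
\item[(III)] \emph{A rational section inside the collar.} Seen in $V(\R)\times\R$, the collar is pinched over $E(\R)$. Nevertheless, it contains the graph of a rational function. Sending this graph to infinity puts $f$ in the form required by (I).
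\end{itemize}

The proof of (I) follows the descent method of Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}, who treated the surfaces $y^2-az^2=p(x)$ with $p$ an irreducible cubic of discriminant $a$. We use Weil restrictions of quadrics in place of their torsors under tori. Rationality questions for real equations of a similar shape, with three squares, were raised by Colliot-Th\'el\`ene and Pirutka \cite{CP}. The construction in (II) is a variant of N\'eron's dilatation, see \cite[Sect.~3.2]{BLR}.

Section~\ref{sec:squares} deals with (I), and Section~\ref{sec:collars} with (II) and (III). The three theorems are proved in Section~\ref{sec:proofs}, where we also use Koll\'ar's nonprojective models of three-manifolds. The proofs of two lemmas of a standard nature are placed in Appendix~\ref{app}.

\section{Some birational geometry of sums of squares}\label{sec:squares}

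\subsection{Preliminaries}
We will use the following standard facts, for which we refer to \cite{BCR}.
\begin{itemize}
\item[(F1)] If $V$ is a projective real variety, then every Zariski open neighborhood of $V(\R)$ contains an affine one. Indeed, it suffices to remove the zero set of a suitable sum of squares of forms.
\item[(F2)] If $V$ is smooth and irreducible, then the real points of a proper closed subvariety are nowhere dense in $V(\R)$. If $V$ is also projective, then the number of connected components of $V(\R)$ depends only on the birational class of $V$.
\item[(F3)] (Artin--Lang) Let $V$ be smooth and irreducible. If finitely many non-zero elements of $\R(V)$ have given signs in some ordering of $\R(V)$, then they have those signs on a Zariski dense subset of $V(\R)$.
\end{itemize}
An element of a field is \emph{totally positive} if it is positive in every ordering. In characteristic zero, such an element is a sum of squares, by the Artin--Schreier theorem.

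Let $k\ge4$ be a power of two. For $x=(x_1,\dots,x_k)$ with entries in a commutative ring, write $|x|^2:=x_1^2+\dots+x_k^2$. If $K$ is a field of characteristic zero and $a\in K^*$, let $Q(a)\subset\A^k_K$ be the smooth quadric $|x|^2=a$. We denote Weil restriction by $\mathrm R_{L/K}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:quadrics}
Let $a\in K^*$.
\begin{itemize}
\item[(i)] If $b\in K^*$ is a sum of $k$ squares, then $Q(ab)\cong Q(a)$.
\item[(ii)] If $L/K$ is a field extension of odd degree, then $Q(a)$ and $\mathrm R_{L/K}(Q(a)_L)$ are stably birational over $K$.
\end{itemize}
\end{lem}

The following is an instance of the classical rationality of intersections of quadrics containing a large linear space.

\begin{lem}\label{lem:T}
Let $L$ be an \'etale $K$-algebra of degree $d\le k$, and let $\theta\in L$. The $K$-variety
\[
\mathcal T:=\{(z,\mu)\in L^k\times\A^1:\ |z|^2=\mu-\theta\}
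\]
is irreducible and rational over $K$.
\end{lem}

\begin{proof}
As $\mathcal T$ is given by $d$ equations in $kd+1$ variables, all its components have dimension at least $d(k-1)+1$. Each geometric fiber of $\mu:\mathcal T\to\A^1$ is a product of $d$ irreducible quadrics, of total dimension $d(k-1)$. Hence every component dominates $\A^1$, and $\mathcal T$ is irreducible.

Write $L=K\oplus L_0$ as a vector space, and let $\mathrm{pr}:L\to L_0$ be the projection. Write $z=a+w$ with $a\in K^k$ and $w\in L_0^k$. The $K$-component of the equation of $\mathcal T$ determines $\mu$. Since $|a|^2\in K$, the $L_0$-component reads
\[
2\sum_{i=1}^k a_iw_i+\mathrm{pr}\big(|w|^2+\theta\big)=0.
\]
This is a system of $d-1$ linear equations in $a$. It has maximal rank when $w_1,\dots,w_k$ span $L_0$, which holds for general $w$. Thus an open subset of $\mathcal T$ is an affine space bundle over a dense open subset of $L_0^k$.
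\end{proof}

\subsection{A criterion for stable rationality}

\begin{defn}
Let $F$ be a formally real field. A monic squarefree polynomial in $F[s]$ is \emph{real-linear} if it has exactly one root in every real closure of $F$. \fin
\end{defn}

\begin{prop}\label{prop:criterion}
Let $p_1,p_2\in F[s]$ be real-linear, and let $f\in F(s)^*$ be such that $fp_1p_2$ is totally positive. Then, for every sufficiently large power of two $k$, the $F$-variety given by $|x|^2=f(s)$ is stably rational over $F$.
\end{prop}

\begin{proof}
The degree of $p_i$ is odd, so $p_i$ has an irreducible factor of odd degree. Let $L_i=F(\theta_i)$ be the field generated by a root of this factor. We claim that $p_i(s)/(s-\theta_i)$ is totally positive in $L_i(s)$. Let $R$ be a real closure of $L_i(s)$. The elements of $R$ that are algebraic over $F$ form a real closure of $F$, so $\theta_i$ is the only root of $p_i$ in $R$. The monic polynomial obtained from $p_i$ by removing this simple root is therefore positive everywhere on $R$, and in particular at $s$. This proves the claim.

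Take $k\ge4$ so large that $k\ge[L_1:F]+[L_2:F]$, that $fp_1p_2$ is a sum of $k$ squares in $F(s)$, and that $p_i(s)/(s-\theta_i)$ is a sum of $k$ squares in $L_i(s)$ for $i=1,2$. By Lemma~\ref{lem:quadrics}(i), we may assume that $f=p_1p_2$.

Let $\lambda$ be a new variable, let $K:=F(s,\lambda)$, and consider the $K$-quadrics $Q_i:=Q(\lambda p_i)$. The function field of $Q_1$ is $F(s,x')$, where $x'$ is a $k$-tuple of variables and $\lambda=|x'|^2/p_1$. In this field,
\[
\lambda p_2=p_1p_2\,|x'/p_1|^2,
\]
so $Q_2$ becomes isomorphic to $Q(p_1p_2)$. Hence $K(Q_1\times Q_2)$ is a purely transcendental extension of the function field of our variety.

Over $L_i(s,\lambda)$, Lemma~\ref{lem:quadrics}(i) gives $Q_i\cong Q(\lambda(s-\theta_i))$. By Lemma~\ref{lem:quadrics}(ii), $Q_1\times Q_2$ is stably birational over $K$ to the $K$-variety
\[
|z_1|^2=\lambda(s-\theta_1),\qquad |z_2|^2=\lambda(s-\theta_2),\qquad z_i\in L_i(s,\lambda)^k.
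\]
Put $\mu:=\lambda s$, so that $K=F(\lambda)(\mu)$. The last variety is the generic fiber of $\mu:\mathcal T\to\A^1$, where $\mathcal T$ is the variety of Lemma~\ref{lem:T} for the field $F(\lambda)$, the algebra $L_1(\lambda)\times L_2(\lambda)$ and the element $(\lambda\theta_1,\lambda\theta_2)$. Its function field is thus purely transcendental over $F(\lambda)$, and hence over $F$.
\end{proof}

\section{Vertical collars}\label{sec:collars}

\subsection{A dilatation lemma}
Let $y$ be the coordinates of $\A^N$. For $c\in\R[y]$ and $U\subset\A^N$, we write $U_c:=U\cap\{c\ne0\}$.

\begin{lem}\label{lem:dil}
Let $U\subset\A^N$ be a smooth closed subvariety of pure dimension $n$, and let $c\in\R[y]$ be such that $U_c$ is dense in $U$. Let $W\subset\A^N_c$ be an irreducible closed subvariety of dimension $n+1$ containing $U_c$. Suppose that $P\in\OO(W)$ generates the ideal of $U_c$, and that $\delta$ is an $\R$-derivation of $\OO(W)$ with $\delta P\equiv1\pmod P$.

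Let $S'\subset\A^N\times\A^1$ be the Zariski closure of the graph of $u:=P/c^m$ over $W$. If $m$ is sufficiently large, we have:
\begin{itemize}
\item[(i)] $S'\cap\{c\ne0\}$ is identified with $W$.
\item[(ii)] $S'$ contains $U\times\{0\}$ and is smooth along it, and $u$ is a local equation of $U\times\{0\}$ in $S'$.
\item[(iii)] $\xi:=c^m\delta$ is a derivation of $\OO(S')$, with $\xi c\in(c)$ and $\xi u\in1+(u)$.
\end{itemize}
\end{lem}

\begin{proof}
Item (i) is clear. Let $G_1,\dots,G_e$ generate the ideal of $U$ in $\R[y]$. There are an integer $m_0$ and polynomials $q_i,r_j\in\R[y]$ such that, on $W$,
\[
G_i=Pq_i/c^{m_0},\qquad \delta P=1+Pq_0/c^{m_0},\qquad \delta y_j=r_j/c^{m_0}.
\]
Let $m>m_0$. Then the equations
\begin{equation}\label{eq:S}
G_i(y)=u\,c(y)^{m-m_0}q_i(y)
\end{equation}
hold on $S'$. Since $S'$ contains $U_c\times\{0\}$, it contains $U\times\{0\}$. At a point $p$ of $U$, choose $N-n$ of the $G_i$ with independent differentials. Near $(p,0)$, the corresponding equations \eqref{eq:S} define a smooth variety of dimension $n+1$, on which $u$ is a local equation of $U\times\{0\}$. This variety contains the irreducible $(n+1)$-dimensional variety $S'$, so the two coincide near $(p,0)$. This proves (ii).

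Finally, $\xi y_j=c^{m-m_0}r_j$, so $\xi c=c^{m-m_0}r$ for some $r\in\R[y]$. Also
\[
\xi u=\delta P-m\,u\,c^{-1}\xi c=1+u\big(c^{m-m_0}q_0-m\,c^{m-m_0-1}r\big).
\]
This proves (iii).
\end{proof}

\subsection{A hypersurface of $V\times\A^1$}
\emph{For the rest of this section, we fix a local blowing down of $(V,E)$ with $E(\R)\ne\varnothing$, and we keep the notation $T$, $U_0$, $\tU_0$, $M$ introduced after Definition~\ref{def:bd}.}

We discard the components of $U$ that contain no point of $Z(\R)$, together with their inverse images in $\tU$. This does not change $M$. By (F1), there is an affine open subset $V_0$ of $V$ such that
\begin{equation}\label{eq:V0}
V(\R)\subset V_0\qquad\text{and}\qquad E\cap V_0\subset\varphi(\tE).
\end{equation}
We replace $\tU$ by $\varphi^{-1}(V_0)$, which has the same real points. Let $t$ be the coordinate of $\A^1$.

We need the following form of the Weierstrass theorem, proved in Appendix~\ref{app}.

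\begin{lem}\label{lem:approx}
Let $\overline U\to V_0$ be a finite morphism of real varieties, and let $\mathcal K\subset\overline U(\C)$ be the inverse image of $V(\R)$. Every continuous function $\chi:\mathcal K\to\R$ that is invariant under conjugation is a uniform limit of elements of $\OO(\overline U)$.
\end{lem}

\begin{lem}\label{lem:hyp}
After shrinking $U_0$, there are a function $\alpha\in\OO(\tU)$, a monic polynomial $P\in\OO(V_0)[t]$ defining a reduced hypersurface $H\subset V_0\times\A^1$, and an open subset $H^\circ\subset H$, such that $j:=(\varphi,\alpha)$ maps $\tU$ to $H$ and:
\begin{itemize}
\item[(i)] $j$ maps an open subset of $\tU\setminus\tE$ containing $\tU_0\setminus\tE(\R)$ isomorphically onto $H^\circ$.
\item[(ii)] Every real point of $H\setminus H^\circ$ with $t>\frac12$ lies over $E(\R)$.
\item[(iii)] On $\tU_0$, we have $\frac34<\alpha<\frac54$ and $(\partial_tP)\circ j>0$.
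\end{itemize}
\end{lem}

\begin{proof}
Let $\overline U$ be the normalization of $V_0$ in the ring of rational functions of $\tU$. It is finite over $V_0$ and, by Zariski's main theorem, contains $\tU$ as an open subset. Let $\mathcal K$ be as in Lemma~\ref{lem:approx}. As $\varphi$ is a local biholomorphism commuting with conjugation, $\tU(\R)$ is open in $\mathcal K$. Shrink $U_0$ and choose a continuous function $\chi$ with compact support in $T$ and equal to $1$ on $\tU_0$. Extend it by zero to $\mathcal K$, and take $\alpha\in\OO(\overline U)$ with $|\alpha-\chi|<\frac14$ on $\mathcal K$. Since $\varphi$ is injective on $T$, we have:
\begin{equation}\label{eq:one}
\parbox{0.8\textwidth}{over each $v\in V(\R)$, at most one point of $\overline U(\C)$ satisfies $|\alpha|\ge\frac14$, and such a point belongs to $T$.}
\end{equation}

The map $j$ extends to a finite morphism $\overline U\to V_0\times\A^1$. Let $H$ be its reduced image. Its ideal is generated by the product $P$ of the distinct minimal polynomials of $\alpha$ on the components of $\overline U$. These have coefficients in $\OO(V_0)$ because $V_0$ is normal. Let $H^\circ$ be the largest open subset of $H$ over which $j:\overline U\to H$ is an isomorphism and whose inverse image lies in $\tU\setminus\tE$.

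Let $(v,t)\in H(\R)$ with $t>\frac12$. By \eqref{eq:one}, this point has a single preimage $z$, which lies in $T$, and $j$ is unramified at $z$. By Nakayama's lemma, $j:\overline U\to H$ is an isomorphism over a neighborhood of $(v,t)$. Thus $(v,t)\in H^\circ$ unless $z\in\tE(\R)$. This gives (i) and (ii). Moreover, $H\to V_0$ is \'etale at $(v,t)$, so $t$ is a simple root of $P(v,\cdot)$. All the other roots have modulus less than $\frac14$, by \eqref{eq:one}. As $P$ is monic, $\partial_tP(v,t)>0$. This gives (iii).
\end{proof}

\subsection{The collar and its rational section}
Let $\mathfrak e\subset\OO(V_0)$ be the ideal of $E\cap V_0$, and let $e$ be the sum of the squares of a finite system of generators of $\mathfrak e$. Recall that $V(\R)\setminus E(\R)=M\setminus Z(\R)$.

\begin{prop}\label{prop:collar}
There are a smooth projective irreducible real variety $S$, a dense open subset $W$ of $S$ that is also an open subset of $V_0\times\A^1$, a smooth embedding $\Psi:M\times[-1,1]\to S(\R)$, and a function $t_0\in\OO(V_0)$, with the following properties.
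\begin{itemize}
\item[(i)] $\Psi(Z(\R)\times[-1,1])$ does not meet $W$.
\item[(ii)] For $v\in V(\R)\setminus E(\R)$ and $\tau\in[-1,1]$, we have $\Psi(v,\tau)=(v,\psi(v,\tau))\in W(\R)$, where $\partial_\tau\psi>0$.
\item[(iii)] For $v\in V(\R)\setminus E(\R)$, we have $\psi(v,-\frac12)<t_0(v)<\psi(v,\frac12)$.
\end{itemize}
\end{prop}

\begin{proof}
We divide the proof into four steps.

\smallskip
\textsc{Step I. The variety $S$.} Apply Lemma~\ref{lem:hyp}, and identify $H^\circ$ with an open subset of $U\setminus Z$ by means of $\pi\circ j^{-1}$. Let $h$ be the sum of the squares of generators of the ideal of $H\setminus H^\circ$ in $V_0\times\A^1$. Set $W_1:=\{h\ne0\}\subset V_0\times\A^1$ and $H_1:=H\cap W_1$. Then $H_1$ is closed in the affine variety $W_1$ and open in $U$, and $H_1(\R)=H^\circ(\R)$.

Embed $U$ as a closed subvariety of $\A^{N_0}$. Extend the coordinate functions from $H_1$ to functions $y_1,\dots,y_{N_0}\in\OO(W_1)$. Set $y_0:=P$, and regard $U$ as a subvariety of the hyperplane $\{y_0=0\}$ of $\A^{N_0+1}$. Let $c\in\R[y_0,\dots,y_{N_0}]$ be the sum of the squares of generators of the ideal of $U\setminus H_1$ in $\A^{N_0+1}$. By Lemma~\ref{lem:hyp}(i),
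\begin{equation}\label{eq:c}
\{c=0\}\cap U_0=Z(\R).
\end{equation}
Every component of $U$ meets $U_0\setminus Z(\R)$, by (F2), so $U_c$ is dense in $U$.

The function $c(y)$ has no zero on $W_1(\R)$. Indeed, at such a zero $y$ would belong to $U\setminus H_1$. Then $P=y_0=0$, so the point would lie in $H_1$, and $y$ would belong to $H_1$. Let $W:=\{c(y)\ne0\}\subset W_1$. By Lemma~\ref{lem:hyp}(ii),
\begin{equation}\label{eq:W}
W(\R)=W_1(\R)\supset\big(V(\R)\setminus E(\R)\big)\times\big(\tfrac12,+\infty\big).
\end{equation}

We have $H\cap W=U_c$, so $\OO(W)/(P)$ is generated by the $y_i$ and $1/c$. Hence $\OO(W)$ is generated by the $y_i$, by $1/c$, and by finitely many multiples of $P$. We append these multiples to the list $y$, letting the new coordinates vanish on $U$. Then $U\subset\A^N$, and $W$ is a closed subvariety of $\A^N_c$ in which $P$ generates the ideal of $U_c$. Since $U_c\subset H^\circ$ is \'etale over $V_0$, there is $\kappa\in\OO(W)$ with $\kappa\,\partial_tP\equiv1\pmod P$. Lemma~\ref{lem:dil}, applied to $\delta:=\kappa\,\partial_t$, yields $m$, $S'$, $u$ and $\xi=c^m\kappa\,\partial_t$. By Hironaka's theorem \cite{Hi}, the smooth locus of $S'$ is a dense open subset of a smooth projective variety $S$. This locus contains $W$ and $U\times\{0\}$.

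\smallskip
\textsc{Step II. The embedding $\Psi$.} After shrinking $U_0$, choose a smooth function $\sigma:V(\R)\to(\frac34,\frac54)$ with $\sigma\circ\varphi=\alpha$ on $\tU_0$. Define $\iota:M\to S(\R)$ by
\[
\iota(v):=(v,\sigma(v))\in W(\R)\ \text{ for }v\in V(\R)\setminus E(\R),\qquad
\iota(p):=(p,0)\in U(\R)\times\{0\}\ \text{ for }p\in U_0.
\]
The first formula makes sense by \eqref{eq:W}, and the two formulas agree on $U_0\setminus Z(\R)$. Each defines an injective immersion, and $\iota^{-1}(W)=M\setminus Z(\R)$ by \eqref{eq:c}. Thus $\iota$ is a smooth embedding.

The vector field $\partial_t$ is transverse to $\iota(M\setminus Z(\R))$. The vector field $\xi$ is transverse to $\iota(U_0)$, because $\xi u=1$ there. Along $\iota(U_0\setminus Z(\R))$, it is a positive multiple of $\partial_t$, by Lemma~\ref{lem:hyp}(iii). A partition of unity now gives a smooth vector field $\zeta$ near $\iota(M)$ that is transverse to $\iota(M)$, equals $\xi$ near $\iota(Z(\R))$, and is a multiple of $\partial_t$ on $W(\R)$, with positive coefficient along $\iota(M\setminus Z(\R))$.

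For a small $\tau_0>0$, let $\Psi(x,\tau)$ be the image of $\iota(x)$ under the flow of $\zeta$ at time $\tau_0\tau$. Then $\Psi$ is an embedding. If $\tau_0$ is small enough, then for $p$ in some neighborhood of $Z(\R)$ the curve $\Psi(p,\cdot)$ is a trajectory of $\xi$, and Lemma~\ref{lem:dil}(iii) gives
\begin{equation}\label{eq:flow}
\tfrac12c(p)\le c(\Psi(p,\tau))\le2c(p),\qquad \big|u\big(\Psi(p,\pm\tfrac12)\big)\big|\ge\tfrac14\tau_0 .
\end{equation}
By compactness, we may assume that the trajectories starting outside this neighborhood stay in $W(\R)$. Items (i) and (ii) follow, and $\psi(v,0)=\sigma(v)$.

\smallskip
\textsc{Step III. The thickness of the collar.} We claim that there are $\varepsilon>0$ and a positive integer $\nu$ such that
\begin{equation}\label{eq:thick}
\big|\psi(v,\pm\tfrac12)-\sigma(v)\big|\ge\varepsilon\,e(v)^\nu\qquad\text{for all }v\in V(\R)\setminus E(\R).
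\end{equation}
By compactness, it suffices to consider $v$ near $E(\R)$. Let $p\in U_0$ be the corresponding point. Since $P=uc^m$, the inequalities \eqref{eq:flow} give
\[
\big|P\big(v,\psi(v,\pm\tfrac12)\big)\big|\ge2^{-m-2}\tau_0\,c(p)^m .
\]
On the other hand, $P(v,\sigma(v))=0$, and $\partial_tP$ is bounded on $V(\R)\times[-3,3]$. So the left-hand side of \eqref{eq:thick} is either at least $1$, or at least a fixed positive multiple of $c(p)^m$. The functions $c\circ\pi$ and $e\circ\varphi$ have the same zeros on a compact semialgebraic neighborhood of $\tE(\R)$ in $\tU_0$. Now \eqref{eq:thick} follows from the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}.

\smallskip
\textsc{Step IV. The function $t_0$.} By Definition~\ref{def:bd}(a) and \eqref{eq:V0}, the \'etale map $\varphi$ sends $\tE$ isomorphically onto $E\cap V_0$. It therefore identifies their infinitesimal neighborhoods of every order. As $V_0$ is affine, there is $t_1\in\OO(V_0)$ such that $\alpha-t_1\circ\varphi$ belongs to $\mathfrak e^{2\nu+1}\OO_{\tU}$ near $\tE$. Hence $|\sigma-t_1|\le Ce^{\nu+1/2}$ near $E(\R)$ for some constant $C$, and $(\sigma-t_1)/e^\nu$ extends continuously to $V(\R)$. By the Weierstrass theorem, it differs by less than $\varepsilon$ from some $t_2\in\OO(V_0)$. Set $t_0:=t_1+e^\nu t_2$. Then $|\sigma-t_0|<\varepsilon e^\nu$ on $V(\R)\setminus E(\R)$, and (iii) follows from \eqref{eq:thick}.
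\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:spaces} and \ref{thm:bd}}\label{sec:proofs}

Let $\Sigma^k\subset\PP^{k+1}$ be the quadric $x_1^2+\dots+x_{k+1}^2=x_0^2$. It is smooth and rational, and its real locus is $\sph^k$.

\subsection{Proof of Theorem \ref{thm:bd}}
If $E(\R)=\varnothing$, then $M=V(\R)$ and we take $X:=V\times\Sigma^k$. Otherwise, let $S$, $W$, $\Psi$ and $t_0$ be as in Proposition~\ref{prop:collar}. The manifold $M$ is connected, being a quotient of $V(\R)$. So is $S(\R)$, by (F2), because $S$ is birational to $V\times\PP^1$.

\smallskip
\textsc{Step I. The class of the collar is algebraic.} Let $\Gamma_0$ be the graph of $t_0$ over $V(\R)\setminus E(\R)$. It lies in $W(\R)\cap\Psi(M\times[-\frac12,\frac12])$. Its Zariski closure $\Gamma$ is a prime divisor of $S$, and $\Gamma(\R)\setminus\Gamma_0$ has dimension less than $n=\dim V$.

The fundamental class of $\Gamma(\R)$ modulo $2$ is the sum of the $n$-simplices of a semialgebraic triangulation. The union of these simplices is the closure of $\Gamma_0$, so this cycle lies in the collar. Over the non-empty open subset $M\setminus Z(\R)$ of $M$, its projection to $M$ is a homeomorphism. Thus the projection has degree one modulo $2$, and the cycle is homologous to $\Psi(M\times\{\tau\})$ for every $\tau$.

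Let $\mathcal L:=\OO_S(\Gamma)$. The first Stiefel--Whitney class of the real line bundle $\mathcal L(\R)$ is Poincar\'e dual to the class of $\Gamma(\R)$, see \cite{BH} and \cite[Sect.~12.4]{BCR}. Consequently, for each sign, $\mathcal L(\R)$ has a smooth section that vanishes transversally and exactly along $\Psi(M\times\{\pm\frac34\})$.

\smallskip
\textsc{Step II. The variety $X$.} By (F1), there is an affine open subset $S_0\subset S$ containing $S(\R)$. Let $\ell_1,\dots,\ell_r$ be sections generating $\mathcal L$ on $S_0$. After shrinking $S_0$, we may assume that $\sum_i\ell_i^2$ vanishes nowhere on it. Write the two smooth sections as combinations of the $\ell_i$ with smooth coefficients, and approximate these coefficients in the $C^1$ topology by polynomials. We obtain algebraic sections $g_-$ and $g_+$ of $\mathcal L$ on $S_0$ whose real zeros are transversal and form graphs
\[
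M_\pm=\{\Psi(x,\gamma_\pm(x)):x\in M\},\qquad -1<\gamma_-<-\tfrac12,\quad \tfrac12<\gamma_+<1 .
\]
Let $\Omega$ be the closed part of the collar between $M_-$ and $M_+$. Set
\[
f:=\pm\,g_-g_+\Big/\sum_i\ell_i^2\ \in\OO(S_0),
\]
where the sign is chosen so that $f>0$ in the interior of $\Omega$. The function $f$ changes sign across $M_\pm$ and has no other real zero. Since $S(\R)$ is connected, each component of $S(\R)\setminus\Omega$ is adjacent to $M_-$ or $M_+$. Hence $f<0$ on $S(\R)\setminus\Omega$.

For $k\ge4$, let $X_0\subset S_0\times\A^k$ be the irreducible hypersurface $|x|^2=f$. It is smooth at its real points. Identify $\Omega$ with $M\times[-1,1]$, with second coordinate $\rho$. Then $f$ is the product of $1-\rho^2$ and a positive smooth function. Rescaling $x$ shows that $X_0(\R)$ is diffeomorphic to $M\times\sph^k$. Let $X$ be a smooth projective variety containing the smooth locus of $X_0$ as a dense open subset. The set $X_0(\R)$ is compact, and it is dense in $X(\R)$ by (F2). Therefore $X(\R)=X_0(\R)$.

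\smallskip
\textsc{Step III. The stable birational class of $X$.} Let $F:=\R(V)$ and $s:=1/(t-t_0)$, so that $\R(S)=F(s)$. Let $W':=(W\cap S_0)\setminus\{t=t_0\}$. The generic fiber of $W'\to V$ is an open subset of the $s$-line over $F$. Let $p_\pm\in F[s]$ be the monic squarefree polynomial whose roots are the zeros of $g_\pm$ on this fiber.

Let $v$ be a real point of a sufficiently small dense Zariski open subset of $V\setminus E$. Then $p_\pm(v,\cdot)$ is squarefree, and its roots are the values of $s$ at the zeros of $g_\pm$ on the fiber of $W'$ over $v$. By Proposition~\ref{prop:collar}, exactly one of these zeros is real, namely the point with $t=t_\pm:=\psi(v,\gamma_\pm(v))$. Moreover, $t_-<t_0(v)<t_+$. Thus $p_\pm(v,\cdot)$ has a single real root $s_\pm$, and $s_-<0<s_+$. By Sturm's theorem and (F3), $p_-$ and $p_+$ are real-linear.

At a real point $(v,t)$ of $W'$ with $t\ne t_\pm$, we have
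\[
f>0\iff t_-<t<t_+\iff s\notin[s_-,s_+]\iff p_-(v,s)\,p_+(v,s)>0 .
\]
By (F3), $fp_-p_+$ is totally positive in $F(s)$. Proposition~\ref{prop:criterion} shows that, for every sufficiently large power of two $k$, the field $\R(X)$ is stably rational over $F$. In other words, $X$ is stably birational to $V$. \qed

\subsection{Proof of Theorem \ref{thm:spaces}}
Since $Y$ is normal, $Z_Y$ has codimension at least two. If $\dim Y\le3$, then $Z_Y$ is a proper algebraic space of dimension at most one. It is therefore a scheme \cite[Tag 0ADD]{SP}, and it is projective. In this case the required affine open subset exists by (F1).

In general, let $Z\subset Z_Y$ be an affine open subspace containing $Z_Y(\R)$. It is closed in the open subspace $Y':=Y\setminus(Z_Y\setminus Z)$ of $Y$. We use the following case of a theorem of Alper, Hall, Halpern-Leistner and Rydh \cite[Thm.~1.2]{AHHR}: \emph{if $Z$ is an affine closed subspace of a quasi-separated algebraic space $Y'$, then there are an affine scheme $U$ and an \'etale morphism $U\to Y'$ that is an isomorphism over $Z$.}

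Regard $Z$ as a closed subset of $U$. Let $E\subset V$ be the reduced inverse image of $Z_Y$. Set $\tU:=U\times_YV$, with projections $\pi$ and $\varphi$. As $\tU$ is \'etale, separated and of finite type over $V$, it is a scheme. The map $\varphi$ identifies $\pi^{-1}(Z)$ with the inverse image of $Z$ in $V$, which is open in $E$ and contains $E(\R)$. The map $\pi$ is proper and is an isomorphism over $U\setminus Z$. Hence $\pi(\tU(\R))$ is closed in $U(\R)$, and it is dense by (F2). So we have a local blowing down of $(V,E)$.

The maps $U\to Y$ and $V\to Y$ induce a bijective local diffeomorphism from the blown down manifold onto $Y(\R)$. Theorem~\ref{thm:bd} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Item (ii) follows from (i). Indeed, if $X$ is stably rational, then $X\times\Sigma^l$ is rational for all sufficiently large $l$. Let us prove (i).

\subsubsection{Dimension three}
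Koll\'ar's theorem \cite[Thm.~1.3]{Ko02} states that \emph{every compact connected three-manifold is diffeomorphic to the real locus of a compact complex manifold with an antiholomorphic involution, obtained from $\PP^3$ by a sequence of smooth real blowing ups and downs.} Such a complex manifold is Moishezon. By \cite{Ar} and Galois descent, it comes from a smooth proper algebraic space $Y$ over $\R$, which is birational to $\PP^3$.

Chow's lemma and resolution of singularities provide a smooth projective variety $V$ and a birational morphism $V\to Y$. The variety $V$ is rational, so $V(\R)$ is non-empty and connected by (F2). It remains to apply Theorem~\ref{thm:spaces}.

\subsubsection{Dimension at most two}
The point, the circle and the non-orientable surfaces are real loci of smooth projective rational varieties $V$, namely of $\PP^0$, $\PP^1$ and the blowing ups of $\PP^2$ at real points. For these manifolds, we take $X:=V\times\Sigma^k$.

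Consider the orientable surface of genus $g\ge0$. We start from the configuration that gives its known singular rational model, see \cite{Ma}. Let $b(x_0,x_1)$ be a real binary form of degree $2g$ with $2g$ distinct real roots. Let $V$ be the blowing up of $\PP^2$ at the points $\{x_2=b=0\}$, and let $E$ be the strict transform of the line $\{x_2=0\}$.

Consider the triples $(x_0,x_1,w)$ with $(x_0,x_1)\ne0$, modulo the action of $\mathbb G_m$ with weights $(1,1,1-2g)$. The formula $x_2=bw$ identifies this quotient with an open neighborhood of $E$ in $V$, in which $E=\{w=0\}$. Likewise, the blowing up of $U:=\A^2$ at $Z:=\{0\}$ is the quotient of the triples $(x_0,x_1,r)$ with weights $(1,1,-1)$, and its projection is $\pi=(rx_0,rx_1)$. Let $\tU$ be its open subset $\{x_0^2+x_1^2\ne0\}$, which contains all the real points. Define an open immersion $\varphi:\tU\to V$ by
\[
\varphi(x_0,x_1,r):=\big(x_0,\,x_1,\,r\,(x_0^2+x_1^2)^{1-g}\big).
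\]
These data form a local blowing down of $(V,E)$.

Let $M$ be the blown down surface. Then $V(\R)$ is the blowing up of $M$ at one point, so the Euler characteristic of $M$ is $(1-2g)+1=2-2g$. The class of $E$ is congruent modulo $2$ to the canonical class of $V$. Hence $V(\R)\setminus E(\R)$, which is $M$ minus a point, is orientable. Thus $M$ is the orientable surface of genus $g$. Since $V$ is rational, Theorem~\ref{thm:bd} gives (i). \qed

\appendix

\section{Proofs of two auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:quadrics}]
(i) The form $|x|^2$ is a Pfister form. By Pfister's theorem, each non-zero value $b$ of this form is a similarity factor \cite[Ch.~X]{La}. That is, there is a matrix $A\in\mathrm{GL}_k(K)$ with $|Ax|^2=b|x|^2$. It maps $Q(a)$ onto $Q(ab)$.

(ii) Write $Q:=Q(a)$ and $Q':=\mathrm R_{L/K}(Q_L)$. Both are geometrically irreducible. It suffices to show that both projections of $Q\times Q'$ have rational generic fiber. Recall that a smooth quadric with a rational point is rational.

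The quadric $Q$ has a point over $K(Q)$, so it is rational over the field $L\otimes_KK(Q)$. Therefore its Weil restriction $Q'$ is rational over $K(Q)$.

The generic point of $Q'$ gives a point of $Q$ over $L\otimes_KK(Q')$, which is an extension of $K(Q')$ of odd degree. By Springer's theorem, a quadratic form that becomes isotropic over an extension of odd degree is already isotropic \cite[Ch.~VII]{La}. Hence the projective closure of $Q$ has a point over $K(Q')$, and $Q$ is rational over $K(Q')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
The set $\mathcal K$ is compact. Fix $\eta>0$ and $v\in V(\R)$. The fiber over $v$ consists of finitely many closed points. By the Chinese remainder theorem, some $a_v\in\OO(\overline U)$ equals $\chi$ on this fiber. The subset of $\mathcal K$ where $|a_v-\chi|\ge\eta$ is compact, and its image does not contain $v$. So $|a_v-\chi|<\eta$ over a neighborhood of $v$.

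Choose finitely many such neighborhoods covering $V(\R)$, with corresponding functions $a_1,\dots,a_r$, and a subordinate partition of unity $\lambda_1,\dots,\lambda_r$. Then $|\sum_i\lambda_ia_i-\chi|<\eta$ on $\mathcal K$. By the Weierstrass theorem, the $\lambda_i$ can be replaced by elements of $\OO(V_0)$ without destroying this inequality.
\end{proof}

\end{document}
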